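\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,algorithm,algpseudocode,cite}

\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\subsubsection}[1]{\smallskip\noindent{\em #1. }}

\newcommand{\eps}{\varepsilon}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SVD}{\mathrm{SVD}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\bm{I}}
\renewcommand{\P}{\bm{P}}
\newcommand{\Phat}{\hat{\bm{P}}}
\newcommand{\Lhat}{\hat{\bm{L}}}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\F}{\bm{F}}
\newcommand{\bG}{\bm{G}}
\newcommand{\tG}{\tilde{\bm{G}}}
\newcommand{\bH}{\bm{H}}
\newcommand{\M}{\bm{M}}
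\newcommand{\N}{\bm{N}}
\newcommand{\Q}{\bm{Q}}
\newcommand{\bS}{\bm{S}}
\newcommand{\W}{\bm{W}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\Lam}{\bm{\Lambda}}
\newcommand{\Sig}{\bm{\Sigma}}
\newcommand{\bphi}{\bm{\Phi}}
\newcommand{\bpsi}{\bm{\Psi}}
\newcommand{\bpi}{\bm{\Pi}}
\newcommand{\p}{\bm{p}}
\newcommand{\phat}{\hat{\bm{p}}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bh}{\bm{h}}
\newcommand{\at}{\bm{a}_t}
\newcommand{\afix}{\bm{a}_{t,\mathrm{fix}}}
\newcommand{\ach}{a_{t,\mathrm{ch}}}
\newcommand{\lch}{\lambda_{\mathrm{ch}}}
\newcommand{\bt}{\bm{b}_t}
\newcommand{\ct}{\bm{c}_t}
\newcommand{\gt}{\bm{g}_t}
\newcommand{\lt}{\bm{\ell}_t}
\newcommand{\vt}{\bm{v}_t}
\newcommand{\wt}{\bm{w}_t}
\newcommand{\xt}{\bm{x}_t}
\newcommand{\yt}{\bm{y}_t}
\newcommand{\zt}{\bm{z}_t}
\newcommand{\lhat}{\hat{\bm{\ell}}}
\newcommand{\xhat}{\hat{\bm{x}}}
\newcommand{\that}{\hat{t}}
\newcommand{\That}{\hat{\mathcal{T}}}
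\newcommand{\xmin}{x_{\min}}
\newcommand{\rrow}{\rho_{\mathrm{row}}}
\newcommand{\lthres}{\omega_{evals}}
\newcommand{\off}{\mathrm{off}}

\begin{document}
\title{A Short Proof of the Simple-ReProCS Guarantee\\ for Dynamic Robust PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic robust PCA is the problem of tracking a slowly changing low-dimensional subspace from data corrupted by sparse outliers. Narayanamurthy and Vaswani proved that an online algorithm, simple-ReProCS, solves it with high probability. We give a short, self-contained proof of their theorem, including unknown change times, unstructured noise and offline estimation. The proof rests on two observations. The matrices that produce the error of the sparse recovery step are positive semidefinite, so their time average is linear in the fraction of outliers per row. Also, regressing this error on the subspace coefficients removes the cross terms from the perturbation analysis. One sample covariance bound then handles change detection, subspace addition and subspace deletion. The result is also stronger. With $f$ the condition number, the allowed fraction of outliers per row rises from $0.01/f^2$ to $0.01$, and the mini-batch size falls from order $f^2 r\log n$ to order $f r\log n$.
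\end{abstract}

\section{Introduction}
Principal Components Analysis (PCA) fits a low-dimensional subspace to a set of data vectors. Robust PCA (RPCA) asks for the same fit when a few entries of each vector are grossly corrupted \cite{rpca}. In dynamic RPCA, or robust subspace tracking, the vectors arrive one at a time and the subspace changes occasionally. Narayanamurthy and Vaswani \cite{nv} introduced the simple-ReProCS (s-ReProCS) algorithm for this problem. They proved that it recovers every outlier support, detects every change quickly, and converges geometrically to each new subspace. This paper gives a simpler proof of that guarantee.

\subsection{Notation and Problem Setting}
\subsubsection{Notation}
Intervals are sets of integers and logarithms are natural. We write $\|\cdot\|$ for the Euclidean or spectral norm, $'$ for transpose, $\dagger$ for pseudo-inverse, and $\preceq$ for the positive semidefinite (PSD) order. The columns of $\I$ indexed by $\T$ form $\I_\T$, and $\A_\T:=\A\I_\T$. The top $m$ left singular vectors of $\A$ form $\SVD_m[\A]$, with ties broken by a fixed rule. A {\em basis matrix} has orthonormal columns. For basis matrices, the subspace error is $\SE(\Q,\P):=\|(\I-\Q\Q')\P\|$. If $\Q$ and $\P$ have equally many columns, then \cite{ss}
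\begin{equation}\label{sym}
\SE(\Q,\P)=\SE(\P,\Q)=\|\Q\Q'-\P\P'\|.
\end{equation}

\subsubsection{Problem statement}
We are given an initial subspace estimate $\Phat_0$, and time is counted from the end of the training period that produced it. We observe
\[
\yt=\lt+\xt+\vt\in\mathbb{R}^n,\quad \lt=\P_{(t)}\at,\quad t=1,\dots,d.
\]
Here $\P_{(t)}$ is an $n\times r$ basis matrix, $\xt$ is an outlier vector with support $\T_t$, and $\vt$ is small noise. The task is to estimate $\Span(\P_{(t)})$, $\xt$ and $\lt$.

\subsubsection{Subspace change}
There are times $1=t_0\le t_1<\dots<t_{J+1}=d+1$, with $J\ge1$, such that $\P_{(t)}=\P_j$ on $[t_j,t_{j+1})$. Split off the last column and the last coefficient:
\[
\P_j=[\F_j,\p_j],\qquad \lt=\F_j\afix+\p_j\ach .
\]
Only one direction moves at a change, that is, $\Span(\F_j)\subseteq\Span(\P_{j-1})$ for $j\ge1$. The amount of change is
\[
\delta_j:=\SE(\P_{j-1},\P_j)=\SE(\P_{j-1},\p_j).
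\]
Let $\bS_j$ be a basis matrix for $\Span([\P_{j-1},\P_j])$. In \cite{nv}, $\F_j$ and $\p_j$ are called $\P_{j-1,\mathrm{fix}}$ and $\P_{j,\mathrm{rot}}$.

\subsection{Related Work and our Contributions}
\subsubsection{Related Work}
Recursive Projected Compressive Sensing (ReProCS) was analyzed by Qiu et al.\ \cite{qiu}, and complete guarantees under restrictive models followed in \cite{lois,zhan}. The theorem studied here is \cite[Theorem 2.2]{nv}. Later papers \cite{norst,jsait,stmiss,fed} analyze related trackers that re-estimate the whole subspace at each update. We compare the proofs in Sec.~\ref{sec:related}.

\subsubsection{Contributions}
Our main contribution is a short proof that uses no result from the ReProCS literature. Beyond textbook linear algebra and probability, it needs only the matrix Bernstein inequality, which is invoked once. As a by-product, the bound on outlier fractions per row no longer depends on the condition number, and the mini-batch size depends on it only linearly. The algorithm is unchanged. Table~\ref{tab} summarizes the differences.

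\begin{table}[t]
\caption{Comparing the two analyses of s-ReProCS.}\label{tab}
\centering
\begin{tabular}{lll}
\toprule
 & \cite{nv} & This work\\
\midrule
Random terms bounded per update & seven & one\\
First projection-SVD step & special case & same as the rest\\
Deletion step & cites \cite{pcadd} & same PCA result\\
Outlier fraction per row & $0.01/f^2$ & $0.01$\\
Mini-batch size & $Cf^2r\log n$ & $Cfr\log n$\\
Error decay per update & $0.5$ & $0.05$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Paper Organization}
Sec.~\ref{sec:main} states the algorithm and Theorem~\ref{thm1}. Sec.~\ref{sec:related} discusses earlier proofs and Sec.~\ref{sec:idea} outlines ours. The proof is in Sec.~\ref{sec:proof}, with two short arguments deferred to the appendices.

\section{The simple-ReProCS Algorithm and its Guarantee}\label{sec:main}

\subsection{Simple-ReProCS (s-ReProCS)}
Algorithm~\ref{alg} restates the automatic algorithm of \cite{nv}. Time is divided into {\em blocks} $[1,\alpha]$, $[\alpha+1,2\alpha]$, and so on. Within a block the subspace estimate $\Q$ is fixed, and each frame is cleaned by projected compressive sensing (CS). At the end of a complete block the algorithm takes one of three actions. It tests for a change, or it refines the added direction by projection-SVD, or it deletes the obsolete direction by a rank-$r$ SVD.\footnote{The text and pseudocode of \cite{nv} differ by one frame in how they time-stamp these actions. We follow the intervals used in its proof: $\Phat_{(t)}$ is the estimate applied to frame $t$, and $\that_j$ is the first frame of the first update block. If $\B=\bm0$, we choose $\SVD_1[\B]$ orthogonal to $\Phat$.}

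The {\em offline} version sets $\Phat_{(t)}^{\off}:=\Q_{j,K}$ for $t\in[\that_{j-1}+K\alpha,\that_j+K\alpha)$. The first of these intervals starts at $t=1$, and we extend the last one to $t=d$. It then repeats line~\ref{ls} with $\Q=\Phat_{(t)}^{\off}$ and the same $\That_t$ to get $\lhat_t^{\off}$.

\begin{algorithm}[t]
\caption{Simple-ReProCS \cite{nv}}\label{alg}
\begin{algorithmic}[1]
\algrenewcommand\algorithmicindent{0.8em}
\State $\Phat\gets\Phat_0$, \ $\Q\gets\Phat_0$, \ $j\gets0$, \ $k\gets0$
\For{each block $\J$}
\For{$t\in\J$}
\State $\Phat_{(t)}\gets\Q$, \ $\bpsi\gets\I-\Q\Q'$
\State $\xhat_{t,cs}\gets\arg\min\|\bm{x}\|_1$ s.t. $\|\bpsi(\yt-\bm{x})\|\le\xi$
\State $\That_t\gets\{i:|(\xhat_{t,cs})_i|>\omega_{supp}\}$
\State $\xhat_t\gets\I_{\That_t}(\bpsi_{\That_t})^\dagger\bpsi\yt$, \ $\lhat_t\gets\yt-\xhat_t$\label{ls}
\EndFor
\State $\Lhat\gets\alpha^{-1/2}[\lhat_t]_{t\in\J}$, \ $\B\gets(\I-\Phat\Phat')\Lhat$
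\If{$k=0$ and $\|\B\|^2\ge\lthres$}\Comment{detection}
\State $j\gets j+1$, \ $\that_j\gets1+\max\J$, \ $k\gets1$
\ElsIf{$1\le k\le K$}\Comment{projection-SVD}
\State $\Q_{j,k}\gets[\Phat,\SVD_1[\B]]$, \ $\Q\gets\Q_{j,k}$, \ $k\gets k+1$
\ElsIf{$k=K+1$}\Comment{deletion}
\State $\Phat_j\gets\SVD_r[\Lhat]$, \ $\Phat\gets\Phat_j$, \ $\Q\gets\Phat_j$, \ $k\gets0$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Assumptions and Main Result}
\subsubsection{Statistical model}
The vectors $\bm a_1,\dots,\bm a_d,\bm v_1,\dots,\bm v_d$ have mean zero, are mutually independent, and are jointly independent of $\Phat_0$ and the supports. The covariance $\Lam:=\E[\at\at']$ is diagonal and constant in $t$, and $(\at)_i^2\le\eta\Lam_{ii}$ for a numerical constant $\eta\ge1$. Let $\lambda^+$, $\lambda^->0$ and $\lch$ be the largest, smallest and last diagonal entries of $\Lam$, and let $f:=\lambda^+/\lambda^-$.

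\subsubsection{Outliers}
Let $s\ge1$ be an integer with $|\T_t|\le s$ for all $t$. Every nonzero outlier entry has magnitude at least $\xmin$ and is otherwise arbitrary. Let $\rrow$ be the maximum of $\frac1\alpha|\{t\in\J:i\in\T_t\}|$ over all rows $i$ and all intervals $\J\subseteq[t_1,d]$ of length $\alpha$.

\begin{theorem}\label{thm1}
There is a numerical constant $C$ for which the following holds. In the above model, let $\eps>0$ and $\SE(\Phat_0,\P_0)\le\eps$. For all $j\in[1,J]$ and all $t$, assume:
\begin{enumerate}
\item (subspace change) $100\eps f\le\delta_j\le\Delta$, $\ t_{j+1}-t_j>(K+3)\alpha$, and
\[
\sqrt\eta\,\big(2\eps\sqrt{r\lambda^+}+\Delta\sqrt{\lch}\big)\le\xmin/15;
\]
\item (incoherence and outlier fractions) each row of $\bS_j$ has squared norm at most $\mu(r+1)/n$, and
\[
\frac sn\le\frac{0.01}{\mu(r+1)},\qquad \rrow\le0.01;
\]
\item (noise) $\|\vt\|^2\le0.1\eps^2r\lambda^+$ and $\|\E[\vt\vt']\|\le0.1\eps^2\lambda^+$;
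\item (parameters) $\alpha\ge C\eta fr\log n$, $\ K\ge\log(\Delta/\eps)$, $\ \xi=\xmin/15$, $\ \omega_{supp}=\xmin/2$, and $5\eps^2\lambda^+\le\lthres\le5\eps^2f\lambda^+$.
\end{enumerate}
Then, with probability at least $1-12dn^{-12}$, Algorithm~\ref{alg} satisfies the following for all $t$ and all $j\in[1,J]$.
\begin{enumerate}
\item[(a)] $\That_t=\T_t$.
\item[(b)] Exactly $J$ changes are declared, and $t_j<\that_j<t_j+2\alpha$.
\item[(c)] With $\J_k:=[\that_j+(k-1)\alpha,\that_j+k\alpha)$, the error $\SE_t:=\SE(\Phat_{(t)},\P_{(t)})$ is at most
\[
\begin{cases}
\eps+\Delta & t\in[t_j,\that_j+\alpha),\\
1.15\eps+0.05^{k-1}\Delta & t\in\J_k,\ 2\le k\le K,\\
1.2\eps & t\in\J_{K+1},\\
\eps & t\in[\that_j+(K+1)\alpha,t_{j+1}),
\end{cases}
\]
and $\SE_t\le\eps$ for $t<t_1$.
\item[(d)] Both $\|\xhat_t-\xt\|$ and $\|\lhat_t-\lt\|$ are at most
\[
2\sqrt\eta\,\big(\eps\sqrt{r\lambda^+}+\SE_t\sqrt{\lch}\big).
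\]
\item[(e)] $\SE(\Phat_{(t)}^{\off},\P_{(t)})\le1.2\eps$ and
\[
\|\lhat_t^{\off}-\lt\|\le1.3\eps\|\lt\|+2.1\|\vt\|.
\]
\end{enumerate}
\end{theorem}

\subsection{Discussion}
\subsubsection{Relation to the original statement}
Assumptions 1--4 follow from those of \cite[Theorem 2.2]{nv}, and conclusions (a)--(e) imply its conclusions, subject to the two corrections below. Our range for $\lthres$ contains both the value in that theorem and the different value used in its proof. The independence of $\Phat_0$ from later data, which we list explicitly, is also used in \cite[Sec.~V-A]{nv}. We do not study the variant with time-varying thresholds in \cite[Corollary 2.3]{nv}.

\subsubsection{Two necessary corrections}
First, the original statement omits $\vt$ in two places. It writes $\|\xhat_t-\xt\|=\|\lhat_t-\lt\|$ and $\|\lhat_t^{\off}-\lt\|\le2.4\eps\|\lt\|$. Both can fail with noise. On a frame with $\That_t=\T_t=\emptyset$ we have $\xhat_t=\xt$ and $\lhat_t-\lt=\lhat_t^{\off}-\lt=\vt$. The assumptions allow $\vt\ne\bm0$ always and $\lt=\bm0$ with probability $1/2$. Hence (d) bounds both errors and (e) keeps the noise term. The original equality holds when $\vt=\bm0$, and (e) gives the original offline bound whenever $\|\vt\|\le\eps\|\lt\|/2$.

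Second, the original bound $1.2\eps+0.5^{k-2}\,0.06\Delta$ on $\J_k$ must be read for $k\ge2$. On $\J_1$ no update has yet occurred, so the error is at least $\delta_j-\eps$. That block is covered by the first case of (c).

\section{Discussion of Related Work}\label{sec:related}
\subsubsection{The original proof}
The analysis of projection-SVD in \cite{nv} applies the Davis--Kahan theorem \cite{dk} to an auxiliary block-diagonal matrix. It then bounds seven random terms using two concentration inequalities. A matrix Cauchy--Schwarz inequality gives a factor $\sqrt{\rrow}$ in the signal-noise correlation. The first update needs its own estimate, deletion uses a theorem from \cite{pcadd}, and false alarms need a further concentration argument. The result is proved first for known change times and then extended.

\subsubsection{Later analyses}
The closest later treatments that we know are those of the NORST algorithm \cite{norst,jsait} and its relatives for missing data \cite{stmiss,fed}. They avoid projection-SVD by changing the algorithm. The main NORST guarantee needs $\xmin$ of order $\Delta\sqrt{r\lambda^+}$ in place of $\Delta\sqrt{\lch}$, and the s-ReProCS setting is treated as an extension in \cite{norst}. The PCA result behind NORST \cite{jsait} again uses Davis--Kahan, Cauchy--Schwarz and term-by-term concentration. It leads to the same requirements $\rrow\le c/f^2$ and $\alpha\ge Cf^2r\log n$.

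\subsubsection{Ideas that we reuse}
The error formula \eqref{err} and the use of denseness for projected CS come from \cite{qiu}. Viewing an update as PCA in data-dependent noise, and averaging the matrices $\I_{\T_t}\I_{\T_t}'$, come from \cite{pcadd,nv}. Our check that the added direction is dense adapts one in \cite{nv}. That only the noise in the row space of the signal moves its left singular space to first order is known from one-sided perturbation bounds such as \cite[Theorem 1]{cz}. Appendix~\ref{app:pca} proves the form we need directly, and combines it with a standard covariance estimate \cite{rudelson,tropp}. Appendix~\ref{app:cs} is the usual sorting argument of compressive sensing \cite{candes}, specialized to a projector.

\section{Why s-ReProCS works: main ideas of the proof}\label{sec:idea}
Let $\Q$ be the current estimate. Throughout, we write
\begin{equation}\label{defs}
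\begin{gathered}
\bpsi:=\I-\Q\Q',\qquad \bt:=\bpsi(\lt+\vt),\\
\M_t:=\I_{\T_t}(\I_{\T_t}'\bpsi\I_{\T_t})^\dagger\I_{\T_t}'.
\end{gathered}
\end{equation}
Once the support is recovered, the error in $\xhat_t$ is $\M_t\bt$.

\subsection{Why each update reduces the error}
Regress the noise in a block on the subspace coefficients. The fitted part shifts the signal subspace. The residual is orthogonal to the coefficients, so it affects the SVD only to second order. The population version of the shift is $-\bar\M\bpsi\P_j$, where $\bar\M$ is the block average of $\M_t$. Since $\bm0\preceq\M_t\preceq1.05\,\I_{\T_t}\I_{\T_t}'$, the shift is at most $1.05\rrow$ times the current error. The covariance $\Lam$ cancels in the regression, which is why $\rrow$ need not depend on $f$.

\subsection{Why unknown change times need no separate proof}
The blocks are fixed in advance, so a union bound over them involves no random times. A block that straddles a change is used only for a test, and either outcome of that test is acceptable. We therefore analyze one block on which the subspace is constant. The rest is a deterministic induction.

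\section{Proving Theorem \ref{thm1}}\label{sec:proof}
Sums over $t$ run over one block of length $\alpha$.

\subsection{PCA in data-dependent noise}
\begin{definition}
A random vector $\bm g$ has {\em size} $\nu$ if, almost surely and for all unit vectors $\bu$,
\[
\|\bm g\|\le\sqrt{\eta r}\,\nu\quad\text{and}\quad\E(\bu'\bm g)^2\le\nu^2 .
\]
A sequence $(\wt)$ has {\em level} $\nu$ if, in the same sense,
\[
\max_t\|\wt\|\le10\sqrt{\eta r}\,\nu\quad\text{and}\quad\frac1\alpha\sum_t\E(\bu'\wt)^2\le\nu^2 .
\]
\end{definition}
By Minkowski's inequality, sizes add and levels add under sums, whatever the dependence. Multiplying by a fixed matrix multiplies either by at most its norm. A sequence of vectors of size $\nu$ has level $\nu$. In our model, $\at$ and $\afix$ have size $\sqrt{\lambda^+}$, $\ach$ has size $\sqrt{\lch}$, and $\vt$ has size $\frac13\eps\sqrt{\lambda^+}$.

\begin{theorem}\label{thm_pca}
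Let $(\ct,\wt)\in\mathbb{R}^m\times\mathbb{R}^n$, $m\le n$, be $\alpha$ independent pairs. Suppose that $\E[\ct\ct']=\Sig$ has smallest eigenvalue $\lambda>0$, that $\|\Sig^{-1/2}\ct\|^2\le\eta r$, and that $(\wt)$ has level $\nu>0$. Fix an $n\times m$ matrix $\bG$ and define
\begin{gather*}
\B:=\alpha^{-1/2}[\bG\ct+\wt]_t,\qquad \bH:=\frac1\alpha\sum_t\E[\wt\ct']\Sig^{-1},\\
\sigma:=\sigma_{\min}(\bG),\qquad \tau:=\nu/\sqrt\lambda .
\end{gather*}
If $0<\gamma\le0.01$ and $\alpha\ge7000\,\gamma^{-2}\eta r\log n$, then, with probability at least $1-4n^{-12}$:
\begin{enumerate}
\item $\alpha^{-1/2}\|[\wt]_t\|\le1.01\nu$;
\item if $\tau\le\sigma/4$, then $\|\B\|\ge0.7\sigma\sqrt\lambda$ and $\bm U:=\SVD_m[\B]$ satisfies
\begin{equation}\label{pca}
\|(\I-\bm U\bm U')\bG\|\le\|\bH\|+3\gamma\tau+1.5\,\tau^2/\sigma .
\end{equation}
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:pca}. We always take $\gamma:=0.001/\sqrt f$. This determines $C$ in Theorem~\ref{thm1}, which we have not tried to optimize.

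\subsection{Two simple lemmas}
Call a basis matrix $\Q$ {\em dense} if $\|\I_\T'\Q\|\le0.2$ whenever $|\T|\le s$. For such $\T$, assumption 2 gives $\|\I_\T'\bS_j\|^2\le s\mu(r+1)/n\le0.01$. Since $\|\I_\T'\Q\|\le\|\I_\T'\bS_j\|+\SE(\bS_j,\Q)$,
\begin{equation}\label{dense}
\SE(\bS_j,\Q)\le0.1\ \text{ implies that $\Q$ is dense.}
\end{equation}
Assumption 1 gives $\eps\le\eps f\le0.01$. So, by \eqref{sym}, every $n\times r$ basis matrix within error $\eps$ of some $\P_j$ is dense.

\begin{lem}[Averaging]\label{lem_avg}
Fix the supports and a dense $\Q$. Then $\I_{\T_t}'\bpsi\I_{\T_t}$ is invertible and $\|\M_t\|\le1.05$. On a block inside $[t_1,d]$:
\begin{enumerate}
\item $\bar\M:=\frac1\alpha\sum_t\M_t$ satisfies $\|\bar\M\|\le0.0105$;
\item if each $\bt$ has size $\nu$, then $(\M_t\bt)$ has level $0.105\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
Denseness gives $\I_{\T_t}'\bpsi\I_{\T_t}\succeq0.96\I$. Hence $\bm0\preceq\M_t\preceq1.05\,\I_{\T_t}\I_{\T_t}'$. The average of $\I_{\T_t}\I_{\T_t}'$ is diagonal with entries at most $\rrow\le0.01$, which proves item 1. For item 2, we have $\|\M_t\bt\|\le1.05\sqrt{\eta r}\,\nu$. Also $\M_t^2\preceq1.05\M_t$, so for unit $\bu$,
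\begin{align*}
\frac1\alpha\sum_t\E(\bu'\M_t\bt)^2&\le\frac{\nu^2}\alpha\sum_t\|\M_t\bu\|^2\\
&\le1.05\,\nu^2\,\bu'\bar\M\bu\le(0.105\nu)^2.\qedhere
\end{align*}
\end{proof}

\begin{lem}[Projected CS]\label{lem_cs}
If frame $t$ is processed with a dense $\Q$ and $\|\bt\|\le\xi$, then $\That_t=\T_t$, $\ \xhat_t=\xt+\M_t\bt$, and
\begin{equation}\label{err}
\lhat_t=\lt+\vt-\M_t\bt .
\end{equation}
\end{lem}
The proof is in Appendix~\ref{app:cs}.

\subsection{The oracle run and the main claim}
The {\em oracle run} is Algorithm~\ref{alg} with $\lhat_t$ {\em defined} by \eqref{err}. It never sees the outlier values. Its state at the start of a block is a function of the {\em past}, by which we mean $\Phat_0$, all the supports, and the $(\at,\vt)$ of earlier blocks. Given the past, the matrices $\Phat$, $\Q$ and $\M_t$ are fixed, while the $\at$ and $\vt$ of the current block remain independent with their original laws. In every state, $\Span(\Phat)\subseteq\Span(\Q)$.

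\begin{claim}\label{claim}
With probability at least $1-12dn^{-12}$, the oracle run satisfies conclusions (b) and (c). Moreover, for all $j\in[0,J]$ and $t\in[t_j,t_{j+1})$, its estimate $\Phat_{(t)}$ is dense and $\SE(\Phat_{(t)},\F_j)\le\eps$.
\end{claim}

\subsection{The main lemma and the proofs}
\begin{lem}[One block]\label{lem_block}
Consider the oracle run on a block inside $[t_j,t_{j+1})$. Condition on a past for which $\Q$ is dense. Each of the following holds with probability at least $1-4n^{-12}$.
\begin{enumerate}
\item (No false alarm) If $\Q=\Phat$ and $\SE(\Phat,\P_j)\le\eps$, then $\|\B\|^2<\lthres$.
\item (Detection and projection-SVD) If $j\ge1$ and $\SE(\Phat,\P_{j-1})\le\eps$, then $\|\B\|^2>\lthres$, the matrix $\Q^+:=[\Phat,\SVD_1[\B]]$ is dense, and
\begin{equation}\label{contract}
\SE(\Q^+,\p_j)\le0.05\,\SE(\Q,\p_j)+0.1\eps .
\end{equation}
\item (Deletion) If $j\ge1$ and $\SE(\Q,\P_j)\le1.2\eps$, then $\SE(\SVD_r[\Lhat],\P_j)\le\eps$.
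\end{enumerate}
\end{lem}

\begin{proof}
Let $\bphi:=\I-\Phat\Phat'$, so that $\bpsi=\bpsi\bphi$. Each item is one application of Theorem~\ref{thm_pca}.

{\em Item 1.} Here $\bphi=\bpsi$ and $\bt$ has size $\frac43\eps\sqrt{\lambda^+}$. The matrix $\bpsi\M_t\bpsi$ is the orthogonal projector onto the range of $\bpsi_{\T_t}$. So $\wt:=\bphi\lhat_t=(\I-\bpsi\M_t\bpsi)\bt$ has the same size. The first part of Theorem~\ref{thm_pca}, with $\ct=\at$, gives $\|\B\|^2\le2\eps^2\lambda^+<\lthres$.

{\em Item 2.} Put $\sigma:=\|\bphi\p_j\|$ and $\zeta:=\|\bpsi\p_j\|$. By \eqref{sym} and assumption 1,
\begin{equation}\label{gap}
\sigma\ge\delta_j-\eps\ge99\eps f,\qquad \zeta\le\sigma .
\end{equation}
Since $\|\bphi\F_j\|\le\eps$, the vector $\gt:=\bphi(\F_j\afix+\vt)$ has size $\frac43\eps\sqrt{\lambda^+}$. It is uncorrelated with $\ach$. We have $\bt=\bpsi\gt+\bpsi\p_j\ach$ and
\[
\bphi\lhat_t=\bphi\p_j\,\ach+\wt,\qquad \wt:=\gt-\bphi\M_t\bt .
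\]
By Lemma~\ref{lem_avg}, $(\wt)$ has level $1.5\eps\sqrt{\lambda^+}+0.105\zeta\sqrt{\lch}$. Apply Theorem~\ref{thm_pca} with $\bG=\bphi\p_j$ and $\ct=\ach$. Then
\[
\bH=-\bphi\bar\M\bpsi\p_j,\qquad \tau\le1.5\eps\sqrt f+0.105\zeta\le\sigma/4 .
\]
This gives $\|\B\|^2\ge0.49(99\eps f)^2\lambda^->\lthres$. By Lemma~\ref{lem_avg} and \eqref{gap}, the three terms in \eqref{pca} satisfy
\begin{align*}
\|\bH\|&\le0.0105\zeta,\qquad 3\gamma\tau\le0.005\eps+0.001\zeta,\\
1.5\,\tau^2/\sigma&\le3(2.25\eps^2f+0.105^2\zeta^2)/\sigma\le0.07\eps+0.034\zeta .
\end{align*}
The vector $\phat:=\SVD_1[\B]$ is orthogonal to $\Phat$. So the left side of \eqref{pca} is the norm of
\[
\bm e:=(\I-\phat\phat')\bphi\p_j=\p_j-\Phat\Phat'\p_j-\phat\,\phat'\p_j ,
\]
which is $\SE(\Q^+,\p_j)$. Adding the three bounds proves \eqref{contract}.

For denseness, \eqref{contract} and \eqref{gap} give $\|\bm e\|\le0.052\sigma$ and $\eps\le0.011\sigma$. Also $|\phat'\p_j|\ge\sigma-\|\bm e\|$, and $\SE(\bS_j,\Phat)\le\eps$ by \eqref{sym}. Multiply the last display by $\I-\bS_j\bS_j'$, which annihilates $\p_j$, to get
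\[
\SE(\bS_j,\phat)\le\frac{\eps+\|\bm e\|}{\sigma-\|\bm e\|}\le0.07 .
\]
Thus $\SE(\bS_j,\Q^+)\le0.08$, and \eqref{dense} applies.

{\em Item 3.} Write $\lhat_t=\P_j\at+\wt$ with $\wt:=\vt-\M_t\bt$. Each $\bt$ has size $2\eps\sqrt{\lambda^+}$, so $(\wt)$ has level $\eps\sqrt{\lambda^+}$ by Lemma~\ref{lem_avg}. Apply Theorem~\ref{thm_pca} to $\Lhat$, with $\bG=\P_j$ and $\ct=\at$. Now $\sigma=1$, $\tau=\eps\sqrt f\le0.01$ and $\bH=-\bar\M\bpsi\P_j$. So \eqref{pca} is at most $0.013\eps+0.003\eps+1.5\eps^2f\le\eps$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
Call a block {\em bad} if the hypotheses of some item of Lemma~\ref{lem_block} hold for it but the conclusion fails. The hypotheses depend only on the past, so each block is bad with probability at most $12n^{-12}$. There are at most $d$ blocks. Assume from now on that none is bad.

We use induction on $j\ge1$. Suppose that a block starts at some $t_*\in[t_{j-1},t_j]$ with $j-1$ changes declared, $k=0$, $\Q=\Phat=\Phat_{j-1}$ and $\SE(\Phat_{j-1},\P_{j-1})\le\eps$. In particular $\Q$ is dense. For $j=1$ this holds with $t_*=1$.

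By item 1, no block inside $[t_*,t_j)$ raises an alarm. A block that contains both $t_j-1$ and $t_j$ may raise one. Otherwise, by item 2, the first block starting at or after $t_j$ does. Hence $t_j<\that_j<t_j+2\alpha$. Since $t_{j+1}-t_j>(K+3)\alpha$, the blocks $\J_1,\dots,\J_{K+1}$ lie inside $[t_j,t_{j+1})$.

Up to the end of $\J_1$ the estimate is $\Phat_{j-1}$, and $\SE(\Phat_{j-1},\P_j)\le\eps+\Delta$ by \eqref{sym}. Apply item 2 to $\J_1,\dots,\J_K$ in turn. Each $\Q_{j,k}$ is dense, and iterating \eqref{contract} gives
\[
\SE(\Q_{j,k},\p_j)\le0.15\eps+0.05^k\Delta,\qquad 1\le k\le K .
\]
All these estimates contain the columns of $\Phat_{j-1}$, so their error on $\F_j$ is at most $\eps$. Therefore $\Q_{j,k}$, which is used on $\J_{k+1}$, has $\SE(\Q_{j,k},\P_j)\le1.15\eps+0.05^k\Delta$. For $k=K$ this is below $1.2\eps$, because $0.05^K\Delta\le e^{-2K}\Delta\le\eps^2/\Delta\le0.01\eps$.

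Item 3 on $\J_{K+1}$ now gives $\SE(\Phat_j,\P_j)\le\eps$. This is the induction hypothesis for $j+1$, with $t_*=\that_j+(K+1)\alpha$. After the last change, item 1 excludes further alarms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Work on the event of Claim~\ref{claim}. At every frame of the oracle run,
\begin{equation}\label{bbound}
\|\bt\|\le\eps\sqrt{\eta(r-1)\lambda^+}+\SE_t\sqrt{\eta\lch}+\tfrac13\eps\sqrt{r\lambda^+}.
\end{equation}
By (c), $\SE_t\le\eps+\Delta$. Also $\sqrt{r-1}+1+\frac13\sqrt r\le(\sqrt2+\frac13)\sqrt r<2\sqrt r$. So assumption 1 gives $\|\bt\|\le\xi$.

If the actual run agrees with the oracle run before frame $t$, it uses the same dense $\Q$ on that frame. Lemma~\ref{lem_cs} then shows that it recovers $\T_t$ and returns the same $\lhat_t$. By induction the two runs coincide, which proves (a)--(c). Conclusion (d) follows from Lemma~\ref{lem_cs}, \eqref{bbound}, $\|\M_t\|\le1.05$ and the bound on $\|\vt\|$.

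Offline, the dense matrix $\Q_{j,K}$ is applied only to frames with $\P_{(t)}\in\{\P_{j-1},\P_j\}$. Its error is at most $\eps$ in the first case and $1.2\eps$ in the second. Since $\That_t=\T_t$, formula \eqref{err} holds with $\Q=\Q_{j,K}$; see the end of Appendix~\ref{app:cs}. Hence
\[
\|\lhat_t^{\off}-\lt\|\le\|\vt\|+1.05\,(1.2\eps\|\lt\|+\|\vt\|),
\]
which proves (e).
\end{proof}

\section{Conclusions and Future Work}
The s-ReProCS guarantee follows from one PCA bound, a PSD averaging inequality and an induction over fixed blocks. This argument also removes the condition number from the row-wise outlier tolerance, including during deletion. Lemma~\ref{lem_avg} and Theorem~\ref{thm_pca} do not rely on only one direction changing, so it is natural to ask whether they give the same gains for the trackers in \cite{jsait,stmiss,fed}. Our proof still needs exact support recovery, and with it the lower bound on $\xmin$.

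\appendices
\section{Proof of Theorem \ref{thm_pca}}\label{app:pca}
We use matrix Bernstein \cite[Theorem 1.4]{tropp}, applied to both signs. If $\bm X_t$ are independent, zero mean, symmetric $D\times D$ matrices with $\|\bm X_t\|\le R$ and $\|\sum_t\E\bm X_t^2\|\le V$, then, for $x>0$,
\[
\Pr\Big(\Big\|\sum_t\bm X_t\Big\|\ge x\Big)\le2D\exp\Big(\frac{-x^2/2}{V+Rx/3}\Big).
\]

\subsubsection{Concentration}
Stack $\Sig^{-1/2}\ct$ and $\wt/\nu$ into one vector $\zt$ of length at most $2n$. Then $\|\zt\|^2\le R:=101\eta r$. The PSD matrix $\frac1\alpha\sum_t\E[\zt\zt']$ has both diagonal blocks at most $\I$, so its norm is at most $2$. Thus $\bm X_t:=\zt\zt'-\E[\zt\zt']$ satisfies $\|\bm X_t\|\le R$ and $\sum_t\E\bm X_t^2\preceq R\sum_t\E[\zt\zt']\preceq2R\alpha\I$. So $\|\frac1\alpha\sum_t\bm X_t\|\le\gamma$, except with probability
\[
4n\exp\big(-\alpha\gamma^2/(5R)\big)\le4n^{-12}.
\]
Let $\A:=\alpha^{-1/2}[\ct]_t$, $\ \Z:=\Sig^{-1/2}\A$ and $\W:=\alpha^{-1/2}[\wt]_t$. Reading off the sub-matrices of this one bound gives
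\begin{gather*}
\|\Z\Z'-\I\|\le\gamma,\qquad \|\W\|^2\le(1+\gamma)\nu^2,\\
\|\W\Z'-\bH\Sig^{1/2}\|\le\gamma\nu .
\end{gather*}
This proves the first part. Now let $\tau\le\sigma/4$. Since $\A\A'\succeq(1-\gamma)\lambda\I$ and $\B=\bG\A+\W$, we get $\|\W\|\|\A^\dagger\|\le1.02\tau$ and
\[
\|\B\|\ge(0.99\sigma-1.01\tau)\sqrt\lambda\ge0.7\sigma\sqrt\lambda .
\]
Next, $\A^\dagger=\Z'(\Z\Z')^{-1}\Sig^{-1/2}$, so
\[
\W\A^\dagger-\bH=(\W\Z'-\bH\Sig^{1/2}\Z\Z')(\Z\Z')^{-1}\Sig^{-1/2}.
\]
The scalar Cauchy--Schwarz inequality gives $\|\bH\Sig^{1/2}\|=\|\E[\W\Z']\|\le\nu$. So the first factor has norm at most $2\gamma\nu$, and
\begin{equation}\label{reg}
\|\W\A^\dagger\|\le\|\bH\|+3\gamma\tau .
\end{equation}

\subsubsection{Perturbation}
Put $\tG:=\bG+\W\A^\dagger$ and $\N:=\W(\I-\A^\dagger\A)$. Then $\B=\tG\A+\N$ and $\N\A'=\bm0$, so
\[
\B\B'=\tG\A\A'\tG'+\N\N' .
\]
Let $\bpi:=\I-\bm U\bm U'$, which commutes with $\B\B'$. The matrix $\bpi\B\B'$ is PSD with norm $\sigma_{m+1}(\B)^2\le\|\W\|^2$, because $\B-\W$ has rank at most $m$. The matrix $\N\N'$ is also PSD with norm at most $\|\W\|^2$. Their difference therefore has norm at most $\|\W\|^2$, and
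\[
\|\bpi\tG\A\A'\tG'\|=\|\bpi(\bpi\B\B'-\N\N')\|\le\|\W\|^2 .
\]
We have $\sigma_{\min}(\tG)\ge\sigma-1.02\tau\ge0.74\sigma$. Multiplying on the right by $(\tG^\dagger)'(\A\A')^{-1}$ gives
\[
\|\bpi\tG\|\le\frac{\|\W\|^2\|\A^\dagger\|^2}{0.74\sigma}\le\frac{1.5\,\tau^2}{\sigma}.
\]
Finally, $\|\bpi\bG\|\le\|\W\A^\dagger\|+\|\bpi\tG\|$. With \eqref{reg}, this is \eqref{pca}.\qed

\section{Proof of the Projected CS Lemma}\label{app:cs}
Let $\bh:=\xhat_{t,cs}-\xt$. Since $\|\bpsi(\yt-\xt)\|=\|\bt\|\le\xi$, the vector $\xt$ is feasible. Hence $\|\bpsi\bh\|\le2\xi$ and $\|\xt+\bh\|_1\le\|\xt\|_1$. The latter implies $\|\bh\|_1\le2\|\I_{\T_t}'\bh\|_1\le2\sqrt s\,\|\bh\|$.

Write $\bh=\bh_0+\bh_1+\cdots$, where $\bh_0$ keeps the $s$ entries of largest magnitude, $\bh_1$ the next $s$, and so on. Then $\|\bh_i\|\le\|\bh_{i-1}\|_1/\sqrt s$ for $i\ge1$. By denseness,
\[
\|\Q'\bh\|\le0.2\sum_i\|\bh_i\|\le0.2\Big(\|\bh\|+\frac{\|\bh\|_1}{\sqrt s}\Big)\le0.6\|\bh\| .
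\]
Thus $\|\bh\|\le\|\bpsi\bh\|+\|\Q'\bh\|\le2\xi+0.6\|\bh\|$, and so $\|\bh\|\le5\xi=\xmin/3$. Thresholding at $\xmin/2$ therefore returns exactly $\T_t$.

Whenever $\That_t=\T_t$ and $\Q$ is dense, line~\ref{ls} computes $\xhat_t=\M_t\bpsi\yt$. Since $\I_{\T_t}'\bpsi\I_{\T_t}$ is invertible, $\M_t\bpsi\xt=\xt$. So $\xhat_t=\xt+\M_t\bt$, and \eqref{err} follows.\qed

\end{document}
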